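\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Detector-independent limits on measuring the neutron-star
spin quadrupole in aligned-spin binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin-induced quadrupole of a neutron star leaves an
equation-of-state-dependent imprint on the inspiral signal. Numerical studies
have found this imprint to be degenerate with the masses and spins in Advanced
LIGO, and have suggested that third-generation observatories will resolve it.
Here we treat the degeneracy analytically for the dominant harmonic of
aligned-spin binaries, with all point-particle and spin-induced multipole terms
in the phase through 3.5 post-Newtonian order. First, we show that two effective
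parameters describe both spins and both quadrupoles, with an explicit error bound
that holds for every noise curve in the ground-based band. Second, we prove that
any decrease of the quadrupole parameters within $2\le\Q\le15$ can be compensated
with no change in the masses. We give examples with modest spins in which the
excess quadrupole $\Q-1$ changes by up to a factor of two while the mismatch stays
below $10^{-6}$. Finally, we derive limits on inference. For equal masses and
unknown spins and octupoles, the Cram\'er--Rao error obeys
$\sigma_\Q/(\Q-1)\ge46/[\rho(\chi_1^2+\chi_2^2)]$, where $\rho$ is the
signal-to-noise ratio and $\chi_i$ are the spins. In two published analyses that
report a gain from rapid spins, the spin prior excludes the compensating
binaries.
\end{abstract}

\section{Introduction}

Since the observation of GW170817~\cite{GW170817}, binary neutron star inspirals
have been used to constrain the equation of state of dense matter. Most of this
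information comes from tides~\cite{FH}. Rotation offers a second source. A star
of mass $m$ and dimensionless spin $\chi$ has a quadrupole moment
$-\Q\chi^2m^3$, which enters the phase at second post-Newtonian (2PN)
order~\cite{Poisson}. The parameter $\Q$ equals one for a black hole and is
several times larger for a neutron star.

Harry and Hinderer~\cite{HH} showed with Advanced LIGO simulations that this term
is large for rapid spins, but is strongly degenerate with the masses and spins.
They could not measure $\Q$ by itself at signal-to-noise ratios up to 25. They did
find that two equations of state were easier to separate when the stars were
spinning. Later studies have considered direct measurements of $\Q$ with
third-generation observatories~\cite{SD,Williams}. The recent analysis of Williams
et al.~\cite{Williams}, at a signal-to-noise ratio of 218, concludes that these
will be possible for sufficiently rapid rotation.

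Parts of the structure behind the degeneracy are known. Yagi and Yunes~\cite{YY}
pointed out that the quadrupoles are degenerate with the individual spins, and
proposed the Love--$\Q$ relation as a remedy. The closest work to ours is that of
Chia et al.~\cite{Chia}. Extending the reduced-spin model of Ajith~\cite{Ajith},
they built search templates from the masses and the 1.5PN and 2PN spin
coefficients, and noted that several of the discarded terms vanish at equal
masses. Over a very wide range of $\Q$, they found numerically an effectualness
above $0.999$ for more than 80\% of their injections. The use of linear
combinations of phase coefficients as parameters is familiar from
principal-component analyses~\cite{Ohme}. The quantitative conclusions of all
these works refer to chosen sources and noise curves. They do not bound what
another observatory could measure.

In this work we prove such bounds. For a given binary we construct \emph{twins},
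which have the same masses but different quadrupoles and spins. We then bound the
distance between the two signals for all noise curves at once. This strengthens
the degeneracy of~\cite{HH} in that no change of the masses is needed, the
statement extends to third-generation observatories, and the resulting limits
apply to any method of analysis.

Section~\ref{sec:model} describes the waveform and section~\ref{sec:recap} the
statistical tools. In section~\ref{sec:2pn} we find all binaries that share a
phase through 2PN order. Section~\ref{sec:twins} contains the main results, and
section~\ref{sec:pe} applies them to parameter recovery. We conclude in
section~\ref{sec:conc}. We set $G=c=1$. No simulations are used, and the numbers
we derive are evaluations of the formulas displayed.

\section{Waveform model including spin-induced deformations}
\label{sec:model}

\subsection{Frequency-domain phase}

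As in~\cite{HH}, we consider circular orbits, spins collinear with the orbital
angular momentum, and the dominant harmonic in the TaylorF2 approximation. For
detector-frame masses $m_1\ge m_2$, let $M=m_1+m_2$, $\delta=(m_1-m_2)/M$,
$\eta=(1-\delta^2)/4$ and $v=(\pi Mf)^{1/3}$. The signal is
$\tilde h=A(f)e^{-i\Psi}$, with
\begin{align}
\Psi&=2\pi ft_c-\phi_c+\Psi_0(f)+\frac{3}{128\eta}\Phi(v),\\
\Phi&=\psi_3v^{-2}+\psi_4v^{-1}+\psi_5\ln v+\psi_6v+\psi_7v^2 .
\end{align}
The function $\Psi_0$ contains the nonspinning post-Newtonian phase and any
spin-independent tidal model. The amplitude $A$, including its termination
frequency, does not depend on the spins or on the spin-induced moments.

We use the variables
\begin{gather}
a_i=\frac{m_i\chi_i}{M},\qquad s=a_1+a_2,\qquad d=a_1-a_2,\\
\kappa=\Q_1a_1^2+2a_1a_2+\Q_2a_2^2,\qquad \kappa_-=\Q_1a_1^2-\Q_2a_2^2 ,
\end{gather}
so that $s$ is the usual effective spin. The coefficients
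of~\cite{Arun,Mishra,Krishnendu}, together with the quadratic-in-spin tail
term~\cite{Nagar,Henry}, then read
\begin{align}
\psi_3={}&\tfrac{94}{3}s+\tfrac{19}{3}\delta d,\qquad\qquad
\psi_4=-50\kappa-\tfrac58d^2,\label{eq:psi34}\\
\psi_5={}&-\left(\tfrac{554345}{756}+\tfrac{55}{3}\eta\right)s
 -\left(\tfrac{6380}{27}+\tfrac{85}{3}\eta\right)\delta d,\\
\psi_6={}&\pi\left(\tfrac{1880}{3}s+130\,\delta d\right)
 +\left(\tfrac{15635}{21}+120\eta\right)\kappa+\tfrac{2215}{12}\delta\kappa_-
 \nonumber\\
 &-\tfrac{5570}{9}s^2-\tfrac{250}{9}\delta sd
 -\left(\tfrac{40795}{2016}+\tfrac{1255}{36}\eta\right)d^2,\\
\psi_7={}&-\left(\tfrac{8980424995}{1524096}-\tfrac{6586595}{1512}\eta
 +\tfrac{305}{72}\eta^2\right)s\nonumber\\
 &-\left(\tfrac{7189233785}{3048192}-\tfrac{458555}{6048}\eta
 +\tfrac{5345}{144}\eta^2\right)\delta d
 -400\pi\kappa-\tfrac{15\pi}{2}d^2+C.\label{eq:psi7}
\end{align}
Here $C$ is the term cubic in the spins~\cite{Krishnendu}. It depends on the
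spin-octupole parameters $O_i$ only through $-440(O_1a_1^3+O_2a_2^3)$. For equal
masses and common values of $\Q$ and $O$,
\begin{equation}
C=(515+185\Q-110\,O)s^3+\left(-\tfrac{12145}{24}+\tfrac{2540}{3}\Q
-330\,O\right)sd^2 .\label{eq:C}
\end{equation}

\subsection{Separating the dominant spin dependence}

Much of $\psi_5$, $\psi_6$ and $\psi_7$ is fixed once $\psi_3$ and $\psi_4$ are
known. Let $-g_5$ and $-g_7$ be $3/94$ times the coefficients of the terms linear
in $s$ in $\psi_5$ and $\psi_7$. Numerically,
\begin{equation}
g_5=23.40193+0.58511\eta,\qquad g_7=188.0520-139.0281\eta+0.1352\eta^2 .
\end{equation}
We define
\begin{equation}
G_3=v^{-2}-g_5\ln v+20\pi v-g_7v^2,\qquad
G_4=v^{-1}-\left(\tfrac{3127}{210}+\tfrac{12}{5}\eta\right)v+8\pi v^2 .
\label{eq:G}
\end{equation}
Substitution of (\ref{eq:psi34})--(\ref{eq:psi7}) gives the identity
\begin{equation}
\Phi=\psi_3G_3+\psi_4G_4+\sum_{n=5}^7x_ne_n,\qquad
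(e_5,e_6,e_7)=(\ln v,\,v,\,v^2),\label{eq:split}
\end{equation}
where
\begin{align}
x_5&=-(88.084+24.628\eta)\,\delta d,\qquad\qquad
x_6=\tfrac{10\pi}{3}\delta d+z,\label{eq:x56}\\
x_7&=-(1167.53+804.69\eta+36.26\eta^2)\,\delta d-\tfrac{5\pi}{2}d^2+C,\\
z&=-\tfrac{5570}{9}s^2-\tfrac{250}{9}\delta sd
-\left(\tfrac{59557}{2016}+\tfrac{1309}{36}\eta\right)d^2
+\tfrac{2215}{12}\delta\kappa_- .\label{eq:z}
\end{align}
The decimals abbreviate exact rational numbers. Apart from $C$, the remainders
$x_n$ contain the quadrupoles only through the product $\delta\kappa_-$.

\section{A brief recap of waveform distinguishability}
\label{sec:recap}

We assume stationary Gaussian noise with spectral density $S_n$, and write
\begin{equation}
\langle a|b\rangle=4\,\mathrm{Re}\int\frac{\tilde a\,\tilde b^*}{S_n}\,df,
\qquad |h|=\langle h|h\rangle^{1/2}=\rho .
\end{equation}
For a network with time-independent responses, the inner products of the
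detectors add. On the analysed band $v_-\le v\le v_+$ we define the seminorm
\begin{equation}
\|g\|=\min_{c_0,c_1}\ \max_v\,|g(v)-c_0-c_1v^3| .
\end{equation}
It is the largest phase error left after the best shifts of $\phi_c$ and $t_c$.

Let $\Delta$ denote a primed quantity minus the unprimed one. Suppose that $h$ and
$h'$ have the same amplitude and that $\|\Delta\Psi\|\le\eps$. We make these
shifts and use $|e^{ix}-1|\le|x|$ and $\cos x\ge1-x^2/2$ under the integral. For
every $S_n$ this gives
\begin{equation}
|h-h'|\le\rho\eps,\qquad \text{mismatch}\le\eps^2/2 .\label{eq:dist}
\end{equation}
The usual criterion of indistinguishability, $|h-h'|<1$~\cite{Lindblom},
therefore holds whenever $\rho<1/\eps$.

The criterion has an exact counterpart. Under either hypothesis, the
log-likelihood ratio between $h$ and $h'$ is Gaussian with variance $|h-h'|^2$,
and its two means are $\pm|h-h'|^2/2$. Take any procedure that excludes the
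quadrupoles of $h'$ with probability at most $p$ when $h'$ is present. By the
Neyman--Pearson lemma, when $h$ is present it excludes them with probability
\begin{equation}
P_{\rm excl}\le\mathcal N\!\left(\mathcal N^{-1}(p)+\rho\eps\right),
\label{eq:NP}
\end{equation}
where $\mathcal N$ is the standard normal distribution function. For a set of
independent events, $\rho\eps$ is replaced by $(\sum_k\rho_k^2\eps_k^2)^{1/2}$.

\section{Waveform mismatch when the phases agree through 2PN order}
\label{sec:2pn}

We first ask which binaries share the terms that dominate the early inspiral,
namely those in $f^{-5/3}$, $f^{-1}$, $f^{-2/3}$ and $f^{-1/3}$. These are the
binaries that receive the same template in the four-parameter model
of~\cite{Chia}. With $a=(a_1,a_2)^T$, equation~(\ref{eq:psi34}) becomes
$\psi_3=w^Ta$ and $\psi_4=-a^TBa$, where
\begin{equation}
w=\frac13\begin{pmatrix}94+19\delta\\94-19\delta\end{pmatrix},\qquad
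B=\frac58\begin{pmatrix}80\Q_1+1&79\\79&80\Q_2+1\end{pmatrix}.
\end{equation}

\begin{result}\label{r:2pn}
Fix a binary and alternative quadrupoles $\Q_i'\ge1$. Put $W=w^TB'^{-1}w$ and
$\ell=(w_2,-w_1)^T$. A binary with quadrupoles $\Q_i'$ has the same phase through
2PN order if and only if it has the same masses and
\begin{equation}
a'=\frac{\psi_3}{W}B'^{-1}w\pm
\left(\frac{-\psi_4-\psi_3^2/W}{\ell^TB'\ell}\right)^{1/2}\ell .
\label{eq:closed}
\end{equation}
These spins are real whenever $\Q_i'\le\Q_i$ for both stars. If the two binaries
have the same $\Psi_0$, then on any band
\begin{equation}
\|\Delta\Psi\|\le\frac{3}{128\eta}\left(\frac12\ln\frac{v_+}{v_-}\,|\Delta x_5|
+\frac{v_+}{3\sqrt3}|\Delta x_6|+\frac{2v_+^2}{27}|\Delta x_7|\right).
\label{eq:coarse}
\end{equation}
\end{result}

\begin{proof}
The $f^{-5/3}$ term fixes the chirp mass. The $f^{-1}$ term then fixes
$\eta^{-2/5}(3715/756+55\eta/9)$, which is strictly decreasing on $(0,1/4]$. Hence
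the masses agree.

The matrix $B'$ is positive definite. Points of the line $w^Ta'=\psi_3$ have the
form $a'=\psi_3B'^{-1}w/W+t\ell$. Since $\ell^Tw=0$, they satisfy
$a'^TB'a'=\psi_3^2/W+t^2\ell^TB'\ell$. Equating this to $-\psi_4$ gives
(\ref{eq:closed}). The original point $a$ is on the line, so $\Q_i'\le\Q_i$
implies $\psi_3^2/W\le a^TB'a\le-\psi_4$.

On $[0,v_+]$ we have $0\le v-v^3/v_+^2\le2v_+/(3\sqrt3)$ and
$0\le v^2-v^3/v_+\le4v_+^2/27$. Subtracting the midpoint of each range, and doing
the same for $\ln v$, gives
\begin{equation}
\|e_5\|\le\tfrac12\ln(v_+/v_-),\qquad \|e_6\|\le v_+/(3\sqrt3),\qquad
\|e_7\|\le2v_+^2/27 .\label{eq:chord}
\end{equation}
Equation~(\ref{eq:coarse}) now follows from (\ref{eq:split}).
\end{proof}

For equal masses and a common $\Q$, the preserved quantities are $\chi_1+\chi_2$
and $(\Q-39/40)(\chi_1^2+\chi_2^2)$. A smaller quadrupole is compensated by
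moving the two spins apart. If $s\ne0$ and the spin magnitudes are restricted to
at most $\chi_{\max}$, the compatible values $\Q'\ge1$ are exactly those with
\begin{equation}
\frac{s^2+d^2}{s^2+(\chi_{\max}-|s|)^2}\le\frac{\Q'-39/40}{\Q-39/40}
\le1+\frac{d^2}{s^2}.\label{eq:interval}
\end{equation}
The upper end is a property of the signal, while the lower end is set by the spin
prior. The interval shrinks to a point when $\chi_1=\chi_2=\chi_{\max}$.

At equal masses we also have $\Delta x_5=\Delta s=0$. For $v_+=0.45$,
equation~(\ref{eq:coarse}) then gives
$\|\Delta\Psi\|\le0.33|\Delta(d^2)|+0.0015|\Delta C|$, independently of $v_-$. The
uncompensated dephasing grows as $f^{-1/3}$ at low frequency, but this bound holds
however early the observation begins.

\section{Waveform mismatch for ground-based observatories}
\label{sec:twins}

On a finite band we can do considerably better, because small offsets in $\psi_3$
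and $\psi_4$ cancel most of the remainder. From now on we take
\begin{equation}
0.05\le v\le0.45 .\label{eq:band}
\end{equation}
For $M=2.7M_\odot$ this runs from 3\,Hz to 2180\,Hz. All the bounds also hold on
any narrower band.

\subsection{Two effective parameters}

With the constants of table~\ref{tab:cert}, we define
\begin{equation}
I_1=\psi_3+\sum_{n=5}^7\alpha_nx_n,\qquad
I_2=\psi_4+\sum_{n=5}^7\beta_nx_n .\label{eq:I}
\end{equation}
We call two binaries \emph{twins} if they have the same masses, $A$, $\Psi_0$,
$I_1$ and $I_2$.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc}
 &$n=5$&$n=6$&$n=7$\\\hline
$\alpha_n$&$3.532\times10^{-3}$&$8.375\times10^{-4}$&$2.496\times10^{-4}$\\
$\beta_n$&$-0.1678$&$-0.02836$&$-0.007513$\\
$\gamma_n$&$6.76$&$2.653$&$1.874$\\\hline
$r_n(0.05)$&$-1.4317$&$0.2003$&$0.0290$\\
first maximum&$-1.3799\ (0.067)$&$0.2206\ (0.069)$&$0.0369\ (0.071)$\\
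minimum&$-1.4321\ (0.150)$&$0.2004\ (0.160)$&$0.0289\ (0.171)$\\
second maximum&$-1.3803\ (0.338)$&$0.2206\ (0.345)$&$0.0370\ (0.354)$\\
$r_n(0.45)$&$-1.4314$&$0.2003$&$0.0291$\\\hline
$K_n$&$0.0262$&$0.0103$&$0.0041$
\end{tabular}
\caption{The constants $\alpha_n$, $\beta_n$ and $\gamma_n$, which are exact by
definition, and the extrema of the functions $r_n$ of (\ref{eq:r}). Parentheses
give the location in $v$ to within $0.001$. The number $K_n$ is an upper bound on
half the range of $r_n$.}
\label{tab:cert}
\end{table}

\begin{result}\label{r:main}
For any masses, spins, quadrupoles and octupoles, twins satisfy
$\|\Delta\Psi\|\le\eps$ on the band (\ref{eq:band}), where
\begin{equation}
\eps=\frac{3(1+\delta^2/2)}{128\eta}
\left(0.0262|\Delta x_5|+0.0103|\Delta x_6|+0.0041|\Delta x_7|\right).
\label{eq:main}
\end{equation}
Their mismatch is therefore at most $\eps^2/2$ for every noise curve.
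\end{result}

\begin{proof}
Equations (\ref{eq:split}) and (\ref{eq:I}) give
\begin{equation}
\Phi=I_1G_3+I_2G_4+\sum_nx_n(e_n-\alpha_nG_3-\beta_nG_4).\label{eq:split2}
\end{equation}
It is enough to show that
$\|e_n-\alpha_nG_3-\beta_nG_4\|\le K_n(1+\delta^2/2)$.

Let $G_3^0$ and $G_4^0$ be the functions (\ref{eq:G}) at $\eta=1/4$, and put
\begin{equation}
r_n=e_n-\alpha_nG_3^0-\beta_nG_4^0-\gamma_nv^3 .\label{eq:r}
\end{equation}
We first count the critical points of $r_n$. With $\theta=v\,d/dv$, the operator
$L=(\theta+2)(\theta+1)(\theta-3)\theta$ annihilates $v^{-2}$, $v^{-1}$, $1$ and
$v^3$. It maps $\ln v$, $v$ and $v^2$ to $-6$, $-12v$ and $-24v^2$. To the digits
shown,
\begin{align*}
-Lr_5/6&=1.083-5.642v+19.03v^2,\\
-Lr_6/6&=0.0197+1.016v+3.365v^2,\\
-Lr_7/6&=0.00588-0.2641v+4.908v^2 .
\end{align*}
The second polynomial has positive coefficients. The other two have
discriminants below $-50$ and $-0.04$. None of them vanishes for $v>0$.

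Since $(\theta-\lambda)g=v^{\lambda+1}\,d(v^{-\lambda}g)/dv$, Rolle's theorem
shows that each factor of $L$ lowers the number of positive zeros by at most one.
Thus $\theta r_n$ has at most three. It changes sign at each of the three
locations in table~\ref{tab:cert}, so the table lists all the extrema of $r_n$ on
the band. Hence $\|r_n\|\le K_n$.

For unequal masses, (\ref{eq:G}) and (\ref{eq:chord}) give
\begin{align*}
\|G_3-G_3^0\|&\le\delta^2\left(0.147\|e_5\|+34.8\|e_7\|\right)\le0.69\,\delta^2,\\
\|G_4-G_4^0\|&=0.6\,\delta^2\|e_6\|\le0.052\,\delta^2 .
\end{align*}
Each column of the table obeys $0.69|\alpha_n|+0.052|\beta_n|<K_n/2$, and the
triangle inequality completes the proof.
\end{proof}

\subsection{Existence of twins}

The twin conditions are nonlinear in the spins. We next show that they can be
solved for finite changes of the quadrupoles, at any mass ratio.

\begin{result}\label{r:exist}
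Let $|\chi_i|\le1$ and $2\le\Q_i'\le\Q_i\le15$. If $C$ is omitted from the phase,
the binary has a twin with quadrupoles $\Q_i'$. If $C$ is retained, it has such a
twin for a suitable choice of the octupoles $O_i'$, and this twin has
$\Delta C=0$.
\end{result}

\begin{proof}
Let $F$ and $P$ be $I_1$ and $-I_2$ with $C$ omitted. They are polynomials of
degree two in $a$ with no constant term. We write $F'$, $P'$ and $\kappa'$ for the
functions built with $\Q_i'$. We need a point $a'$ with $F'(a')=F(a)$ and
$P'(a')=P(a)$.

We begin with bounds that hold for either set of quadrupoles. Write
$\kappa=s^2+q$, where $q=\sum_i(\Q_i-1)a_i^2$. Because $\Q_i\ge2$, we have
$d^2\le2q$, $|sd|\le q$ and $|\kappa_-|\le2q$. Equation~(\ref{eq:z}) then gives
$|z|\le619s^2+475q\le619\kappa$. Let subscripts 1 and 2 denote the parts linear
and quadratic in $a$. The constants of table~\ref{tab:cert} give
\begin{equation}
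32\kappa\le P_2\le69\kappa,\qquad |P_1|\le38\sqrt\kappa,\qquad
|F_2|\le0.53\kappa .\label{eq:forms}
\end{equation}
At fixed $d$ we also have $\partial_sF_1=94/3$ and $\partial_sP_1=0$.

The original binary has $\kappa\le15(|a_1|+|a_2|)^2\le15$, so $P(a)\le1183$. The
set $E=\{b:P'(b)\le P(a)\}$ is a filled ellipse. On it
$32\kappa'-38\sqrt{\kappa'}\le1183$, and therefore $\sqrt{\kappa'}<6.8$.

Let $u=\sum_i(\Q_i-\Q_i')a_i^2$. If $u=0$, then only the quadrupoles of
nonspinning stars have changed and we take $a'=a$. Otherwise
\begin{align*}
P(a)-P'(a)&\ge\left(50-\tfrac{2215}{12}|\beta_6|\right)u>44.7u,\\
|F(a)-F'(a)|&\le\tfrac{2215}{12}\alpha_6u<0.155u .
\end{align*}
So $a$ lies in the interior of $E$, and the ratio
$\mu=[F(a)-F'(a)]/[P(a)-P'(a)]$ obeys $|\mu|<0.0035$. Define $H=F'-\mu P'$. By
construction,
\begin{equation}
H(a)=F(a)-\mu P(a).\label{eq:H}
\end{equation}

By (\ref{eq:forms}), $|H_2|\le0.78\kappa'$. The derivative $\partial_s$ acts along
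the vector $(1/2,1/2)$, on which $\kappa'=(\Q_1'+\Q_2'+2)/4\le8$. A bound on a
quadratic form relative to the positive form $\kappa'$ also bounds the associated
symmetric bilinear form. Hence, throughout $E$,
\begin{equation}
\partial_sH\ge\tfrac{94}{3}-2\times0.78\times\sqrt8\times6.8>1 .
\end{equation}
By the implicit function theorem, the level curve of $H$ through $a$ is a graph
over $d$. Since $E$ is compact, this graph continues in both directions until it
meets the boundary of $E$. At each of the two meeting points $P'(a')=P(a)$, and
(\ref{eq:H}) then gives $F'(a')=F(a)$.

At least one of these two points has some $a_i'\ne0$. There $C'$ is an affine
function of $O_i'$ with nonzero slope $-440a_i'^3$, so we can choose $O_i'$ to make
$C'=C$.
\end{proof}

Result~\ref{r:exist} does not guarantee that a star can support the twin's spins
and octupoles. That must be checked in each application. If the octupoles are
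prescribed, Results~\ref{r:2pn} and~\ref{r:main} still hold, and the twin
conditions can be solved case by case, as we do in section~\ref{sec:pe}.

\subsection{Equal masses}

The degeneracy is tightest for equal masses, where it takes a simple form.

\begin{result}\label{r:equal}
Consider equal-mass twins with $\Delta C=0$ and all spin magnitudes at most one.
With $D=\Delta(d^2)$,
\begin{equation}
\|\Delta\Psi\|\le0.042|D|,\qquad |\Delta s|\le0.0012|D|,\qquad
|\Delta\kappa|\le0.012|D| .\label{eq:equal}
\end{equation}
\end{result}

\begin{proof}
At $\delta=0$, equations (\ref{eq:x56})--(\ref{eq:z}) give
\[
\Delta x_5=0,\qquad \Delta x_6=-38.632D-618.89(s+s')\Delta s,\qquad
\Delta x_7=-7.854D .
\]
Since $|s+s'|\le2$, the condition $\Delta I_1=0$ implies
$\frac{94}{3}|\Delta s|\le0.03432|D|+1.037|\Delta s|$. Thus
$|\Delta s|\le0.00114|D|$ and $|\Delta x_6+38.632D|\le1.42|D|$. Inserting this in
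(\ref{eq:main}) gives the first inequality. The condition $\Delta I_2=0$ reads
$50\Delta\kappa=-\frac58D+\beta_6\Delta x_6+\beta_7\Delta x_7$. Its right-hand
side is within $0.05|D|$ of $0.53D$, which gives the last inequality.
\end{proof}

The last two inequalities place the twin close to the closed-form solution
(\ref{eq:closed}), which has $\Delta s=0$ and $\Delta\kappa=-D/80$. The first
contains no explicit dependence on the quadrupoles. Any two such twins in the range
$|\chi_i|\le0.4$ used in~\cite{HH} have $|D|\le0.16$. Their mismatch is below
$2.3\times10^{-5}$, however much their quadrupoles differ.

\section{Parameter recovery in the presence of twins}
\label{sec:pe}

We now ask two questions. How accurately can $\Q$ be measured when it is not tied
to the tidal deformability? And how much does the quadrupole term add when two
equations of state are compared?

\subsection{Methodology}

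For finite changes of $\Q$, the first question is addressed by applying
(\ref{eq:NP}) to a twin. For small changes we obtain a general error floor.

\begin{result}\label{r:cr}
Consider an equal-mass binary with $\Q_1=\Q_2=\Q\ge2$, $|\chi_i|\le1$ and
$\chi_1\ne\chi_2$. Let both spins, $t_c$ and $\phi_c$ be unknown. Let the
octupoles be unknown too, or let $C$ be omitted. For every noise curve on the band
(\ref{eq:band}), any unbiased estimator of $\Q$ has a standard deviation obeying
\begin{equation}
\frac{\sigma_\Q}{\Q-1}\ge\frac{46}{\rho\,(\chi_1^2+\chi_2^2)} .\label{eq:cr}
\end{equation}
This holds even if the masses and tidal parameters are known exactly.
\end{result}

\begin{proof}
Let a dot denote a derivative along a direction in parameter space, and choose
$\dot O_i$ so that $\dot C=0$. The two linear conditions $\dot I_1=\dot I_2=0$ have
a nonzero solution $(\dot s,\dot d,\dot\Q)$. The proof of Result~\ref{r:equal}
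applies to these derivatives, with $D=2d\dot d$ and with $2s$ in place of $s+s'$.
For suitable $\dot t_c$ and $\dot\phi_c$ it gives $|\dot h|\le0.042\rho|D|$.

Differentiating $2\kappa=(\Q+1)s^2+(\Q-1)d^2$ gives
\begin{equation}
(s^2+d^2)\dot\Q=2\dot\kappa-2(\Q+1)s\dot s-(\Q-1)D .
\end{equation}
Because $d\ne0$, the value $D=0$ would force $\dot d=\dot s=\dot\Q=0$. Hence
$D\ne0$, and (\ref{eq:equal}) yields
\[
(s^2+d^2)|\dot\Q|\ge\left[\Q-1-0.024-0.0024(\Q+1)\right]|D|
\ge0.968(\Q-1)|D| .
\]
The Cram\'er--Rao inequality along this direction is
$\sigma_\Q\ge|\dot\Q|/|\dot h|$. Using $s^2+d^2=(\chi_1^2+\chi_2^2)/2$ gives
(\ref{eq:cr}).
\end{proof}

For the second question, let $h$ be the true signal. Let $g$ be a template with
the tides of a rival equation of state but the spin-induced moments of the true
one. Suppose that $g$ has an allowed twin $g'$ with the rival's spin-induced
moments. Then $g'$ is a consistent waveform of the rival equation of state, and
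(\ref{eq:dist}) gives
\begin{equation}
|h-g'|\le|h-g|+|g|\,\eps ,\label{eq:eos}
\end{equation}
with $\eps$ evaluated for the pair $g,g'$. This applies in particular to the
best-fitting $g$, provided its twin is allowed. The spin-induced moments then
raise the residual signal-to-noise ratio above its value for tides alone by at
most $|g|\eps$.

\subsection{Results}

Equation~(\ref{eq:cr}) is restrictive for a recycled star with a nonspinning
companion of the same mass. Even a 100\% error on $\Q-1$ requires $\rho>510$ for
$\chi_1=0.3$, $\rho>2000$ for $\chi_1=0.15$, and $\rho>18000$ for $\chi_1=0.05$.

Table~\ref{tab:ex} lists twins with finite changes of $\Q$. They are the solutions
of the two polynomial equations $\Delta I_1=\Delta I_2=0$ that lie near
(\ref{eq:closed}). In cases 1--4 we do not use the freedom in the octupoles. We
impose the illustrative relation $O=2\Q$ on both binaries and evaluate $C$ from
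(\ref{eq:C}). Case 5 has unequal masses and is the twin of
Result~\ref{r:exist}. The values $\Q=8.39$ and $5.54$ are those quoted
in~\cite{HH} for $1.35M_\odot$ stars with the MS1b and SLy equations of state.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ccccc}
Case&1&2&3&4&5\\\hline
$\delta$&0&0&0&0&0.1\\
$\Q$&7&8.39&5.54&8.39&7\\
$\chi_1,\chi_2$&$0.15,\,0.15$&$0.3,\,0$&$0.3,\,0$&$0.35,\,0.35$&$0.15,\,0$\\\hline
$\Q'$&4&5.54&8.39&5.54&4\\
$\chi_1',\chi_2'$&$0.300,\,0.000$&$0.375,\,-0.075$&$0.222,\,0.078$
 &$0.626,\,0.074$&$0.212,\,-0.079$\\
$10^5\Delta s$&$1.5$&$2.5$&$-0.9$&$-6.3$&$-125$\\
$d'$&0.1501&0.2254&0.0718&0.2759&0.1524\\\hline
$\Delta x_5$&0&0&0&0&$-0.66$\\
$\Delta x_6$&$-0.87$&$-1.10$&$0.67$&$-2.91$&$-0.41$\\
$\Delta x_7$&$0.99$&$0.56$&$-1.16$&$17.7$&$-9.70$\\\hline
$10^3\eps$&1.23&1.28&1.10&9.7&5.85\\
$1/\eps$&810&780&900&100&170
\end{tabular}
\caption{Five binaries and their twins, with the same quadrupole parameter on both
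stars. The bound $\eps$ of (\ref{eq:main}) is rounded up and $1/\eps$ is rounded
down. For $\rho<1/\eps$, each pair has $|h-h'|<1$ for every noise curve on the
band (\ref{eq:band}).}
\label{tab:ex}
\end{table}

In cases 1--3 the mismatch is below $10^{-6}$. For comparison, changing $\Q$ in
case 2 while keeping the spins fixed shifts the 2PN phase by $0.30/v$, which is
six radians at the bottom of the band.

Case 1 has the mass ratio and spins of the selected binaries in~\cite{Williams}.
Its twin has half the excess quadrupole. At $\rho=218$ we have $\rho\eps<0.27$. By
(\ref{eq:NP}), a 90\% confidence region that is valid at the twin's parameters
excludes $\Q'=4$ with probability at most $0.16$ when the true value is 7. The
prior in~\cite{Williams} was $|\chi_i|\le0.15$, which places the signal at the
corner where the interval (\ref{eq:interval}) collapses. That study used a
different waveform model, and we have not recomputed its posteriors. In our model,
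separating these two values of $\Q$ requires prior knowledge that neither spin
reaches about $0.3$.

Case 4 is the spinning equal-mass signal of~\cite{HH}. There the marginalized
likelihood of SLy relative to MS1b at $\rho=25$ was $0.0019$, compared with $0.18$
for a nonspinning signal. The twin has $\rho\eps<0.25$, so the change of
spin-induced moments costs less than 4\% in zero-noise likelihood. Its larger spin
is below the break-up value of about $0.7$~\cite{LoLin}, but outside the prior
$|\chi_i|\le0.4$ of that analysis.

Cases 2 and 3 lie entirely inside that prior. For these sources the quadrupoles of
MS1b and SLy can be exchanged in either direction, with $\rho\eps\le0.032$ at
$\rho=25$. A rapid spin is therefore not enough to make the quadrupole term
informative about the equation of state. The twins must also be absent, or be
excluded by other knowledge.

\section{Conclusion}
\label{sec:conc}

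We have turned the spin-quadrupole degeneracy found in~\cite{HH} into explicit
inequalities that hold for every ground-based noise curve. The spins and
quadrupoles enter the phase through two parameters, up to the error
(\ref{eq:main}). Any decrease of the quadrupoles within $2\le\Q\le15$ can be
compensated at fixed masses. For equal masses this gives the error floor
(\ref{eq:cr}). In our examples with modest spins, the degeneracy persists at least
up to signal-to-noise ratios of 780, compared with the value 25 examined
in~\cite{HH}.

The bounds give necessary signal-to-noise ratios. A real measurement may need much
more, since we allow the most favourable noise curve and do not vary the masses.
The bounds weaken as the mass difference grows. They also do not replace the
search study of~\cite{HH}, because Result~\ref{r:exist} does not extend to
black-hole templates.

Our statements concern the waveform of section~\ref{sec:model}. It omits
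precession, which can improve quadrupole measurements~\cite{Lyu}. It also omits
higher harmonics, spin terms in the amplitude, spin--tide couplings and spin terms
beyond 3.5PN order. Any of these may separate a pair of twins. So may outside
information, such as a prior that one star is not spinning or the Love--$\Q$
relation~\cite{YY}. Forecasts of direct quadrupole measurements should therefore
check whether their spin prior contains the twins of the simulated source, which
can be located approximately from (\ref{eq:closed}).

\end{document}
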